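\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\Si}{\Sigma}
\newcommand{\Ga}{\Gamma}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fie}{\varphi}
\newcommand{\inv}{^{-1}}
\newcommand{\Xr}{X_{\mathrm{reg}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}

\begin{document}
\title[The smooth locus of a normal surface]{A Lefschetz theorem for the smooth locus of a normal surface}
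\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal surface cut out on a smooth projective threefold $Y$ by a
hypersurface of degree $d$. We show that if the total Milnor number $\mu$ of $X$ is
less than $d^3/8$, then the fundamental group of the smooth locus of $X$ is an
explicit quotient of $\pi_1(Y\setminus\Pi)$, where $\Pi$ is a contact surface of
degree less than $d$. We give an asymptotically sharp bound for the degree of
$\Pi$. The singularities are arbitrary and the group may be infinite. For $Y=\pp^3$
it follows that the group is generated by at most $8\mu/d^2$ elements and that the
desingularization of $X$ is regular.
\end{abstract}

\maketitle

\section{Introduction}
A K3 surface with 16 nodes is a quotient of an abelian surface by a theorem of
Nikulin \cite{Ni}, and Mendes Lopes and Pardini \cite{MP} showed that an Enriques
surface with 8 nodes is a quotient of a product of elliptic curves. Both results
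describe the fundamental group of the smooth locus $\Xr$, which governs the covers
of $X$ branched only at singular points. The usual tool, the binary code of the
nodes (\cite{Be}, \cite{DMP}), detects only the elementary abelian 2-quotients of
this group. In this paper we describe the whole group for a normal ample surface
$X$ in a smooth threefold $Y$, under one numerical assumption on the singularities.
For a nodal surface of degree $d$ in $\pp^3$ the assumption is that there are fewer
than $d^3/8$ nodes. This is more than a quarter of the number allowed by Miyaoka's
bound \cite{Miy}.

The theorem of Lefschetz gives $\pi_1(X)\cong\pi_1(Y)$. For an ample divisor of
dimension at least 3 with isolated singularities it also gives
$\pi_1(\Xr)\cong\pi_1(Y)$, since the links are simply connected \cite{Mil}. For
surfaces this fails, and there is a classical way to make it fail: one takes a
cover of $Y$ branched on a surface $\Pi$ and chooses $X$ suitably tangent to $\Pi$
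wherever it meets it. We prove that, in the range considered, {\em every} cover of
$\Xr$, finite or not, arises in this way, from a surface $\Pi$ of small degree.

The singularities are measured by $e=\sum_p(\mu_p+\mu'_p)$, where $\mu_p$ is the
Milnor number at $p$ and $\mu_p'\le\mu_p$ is that of a general plane section. For a
surface in $\pp^3$, this is the amount by which the singularities lower the class.
Let $X\in|\calO_Y(d)|$, assume $e<d^3/4$, and write $e=bd(d-b)$ with $b<d/2$. Then
there is a reduced surface $\Pi\subset Y$ of degree $a<d$ such that
$$\pi_1(\Xr)\cong\pi_1(Y\setminus\Pi)/\langle\!\langle\gamma_1,\dots,\gamma_s\rangle\!\rangle,
\qquad a-\frac{a(a-1)}{2d}\le b,$$
where the $\gamma_i$ are small loops in $X$ around the components of $X\cap\Pi$
(Theorem \ref{main}). The bound on $a$ is asymptotically sharp. The constant $1/4$
cannot be replaced by any number greater than $1/3$; we do not know its best value.

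Several applications are given in the last section. If $e<X^3/4$, then the
desingularization of $X$ has the same irregularity as $Y$. For a surface in $\pp^3$
with $e<d^3/4$, the group $\pi_1(\Xr)$ is generated by at most $4e/d^2$ elements.
It is finite cyclic if $e\le 3(d-2)^2$ and trivial if $e<2d(d-2)$. The first of
these two bounds is asymptotically sharp and the second is sharp for every even
$d\ge4$. Conversely, we realize the orbifold fundamental group of $\pp^3$, with any
given multiplicity along any given surface, as $\pi_1(\Xr)$ with $e=O(d^2)$.

The earlier results known to us concern abelian covers or special classes of
surfaces. The relation between even sets of nodes and contact surfaces was studied
by Gallarati \cite{Ga}, whose formula already contains the number $ad(d-a)$, and by
Catanese (\cite{Ca}, \cite{Ca2}). Endra\ss\ \cite{En} determined the smallest even
sets in degrees $3,\dots,8$ and $10$, and Barth and Rams \cite{BR} studied triple
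covers branched at cusps. For the full fundamental group see Keum and Zhang
\cite{KZ} on K3 and Enriques surfaces, and Dimca \cite{Di}, who describes
$H_1(\Xr,\Z)$ for surfaces in $\pp^3$ and the fundamental group in special cases.

The model for our theorem is Nori's work on nodal curves \cite{No}, in which the
hypothesis is the positivity of a normal bundle after blowing up; a version for
complements of hypersurfaces with ample strict transform is due to Libgober
\cite{Li}. In our situation the strict transform of $X$ is only big, and $\Pi$
accounts for its failure to be ample. As in Deligne's approach to Zariski's problem
\cite{De2}, we use a Lefschetz theorem for a neighbourhood of a special linear
section, in the form proved by Goresky and MacPherson \cite{GM}. The degree of
$\Pi$ is bounded by combining the Hodge index theorem with the orthogonality
estimate of \cite{BDPP}.

Section 2 collects the preliminary facts and section 3 contains two examples. The
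main theorem is proved in section 4 and applied in section 5.

\medskip
\noindent{\bf Notation and conventions.} All varieties are complex, and $\pi_1$ is
the topological fundamental group. Throughout, $Y$ is a smooth connected projective
threefold and $X\subset Y$ is a normal surface which is an ample divisor. Reduced
surfaces $\Pi\subset Y$ may be reducible or empty. If $Y\subset\pp^N$, then $H$ is
the hyperplane class and the degree of $\Pi$ is $\Pi H^2$. We write $q$ for the
irregularity.

A {\em meridian} of a reduced divisor $D$ in a manifold $M$ is the boundary of a
small disc transversal to $D$ at a smooth point. Recall that removing a proper
closed subvariety from a connected normal variety induces a surjection on
fundamental groups. In the smooth case the kernel is normally generated by the
meridians of the components of codimension 1.

\section{Singular surfaces and hyperplane sections}\label{prel}

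Let $p$ be a singular point of $X$, let $f$ be a local equation of $X$ at $p$ and
let $J$ be the ideal generated by the partial derivatives of $f$. We denote by
$e_p$ the Hilbert--Samuel multiplicity of $J\calO_{X,p}$. By \cite{Te} one has
$$e_p=\mu_p+\mu'_p\le 2\mu_p.$$
For instance, $e_p=n$ for the singularity $xy=z^n$ of type $A_{n-1}$, and $e_p=12$
for both $x^3+y^3+z^3=0$ and $x^2+y^3+z^6=0$. For $\Si\subset\Sing X$ we set
$e(\Si):=\sum_{p\in\Si}e_p$, and we write $e(X):=e(\Sing X)$.

\begin{lem}\label{semi}
The function $e(X)$ is upper semicontinuous on the space of normal surfaces of
degree $d$ in $\pp^3$.
\end{lem}
\begin{proof}
Two general polars of $X$ meet $X$ in a $0$-cycle of degree $d(d-1)^2$, in which a
singular point $p$ has multiplicity $e_p$. Deform $X$ to a nearby surface $X_t$,
keeping the two poles fixed. The part of the cycle supported on $\Xr$ stays in the
smooth locus, so the part supported on $\Sing X_t$ has degree at most $e(X)$. It
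has degree at least $e(X_t)$, because the polars belong to the Jacobian ideal.
\end{proof}

For the hyperplane $\La=\{x_0=0\}$ of $\pp^k$ we set
$\La_\delta:=\{|x_0|<\delta\|x\|\}$. In the next statement $\fie$ need not be
proper and $\La$ need not be general.

\begin{thm}[\cite{GM}, Part II, 1.1 and 1.2]\label{gm}
Let $Z$ be a smooth connected variety of dimension $n$ and let
$\fie\colon Z\to\pp^k$ be a morphism with finite fibres. For all sufficiently small
$\delta>0$ the map $\pi_i(\fie\inv(\La_\delta))\to\pi_i(Z)$ is bijective for
$i<n-1$ and surjective for $i=n-1$. If $\La$ is general, the same holds with $\La$
in place of $\La_\delta$.
\end{thm}

The following consequence is obtained by Nori's method (cf. \cite{No}).

\begin{lem}\label{onto}
Let $Y\subset\pp^N$, let $X\in|\calO_Y(d)|$ and let $\Pi\subset Y$ be a reduced
surface of degree $a<d$. Then $\pi_1(\Xr\setminus\Pi)\to\pi_1(Y\setminus\Pi)$ is
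surjective.
\end{lem}
\begin{proof}
Let $T$ be a general hyperplane section of $Y$ and set $C:=X\cap T$,
$\De:=\Pi\cap T$. The curve $C\subset\Xr$ is smooth and connected. By Theorem
\ref{gm} it suffices to show that $\pi_1(C\setminus\De)\to\pi_1(T\setminus\De)$ is
onto.

Blow up common points of the two curves until their strict transforms
$C',\De'\subset T'$ are disjoint, and let $E$ be the exceptional locus. This takes
at most $C\De=ad$ steps, so ${C'}^2\ge d^2-ad>0$. Since $E$ is transversal to $C'$,
there is a tubular neighbourhood $\Omega$ of $C'$ which is disjoint from $\De'$ and
meets $E$ in finitely many fibres. Then $\Omega\setminus E$ deformation retracts
onto $C'\setminus E=C\setminus\De$.

For large $m$ the map $\fie$ given by $|mC'|$ has finite fibres on a dense Zariski
open set $Z\subset T'\setminus(C'\cup E\cup\De')$. Let $\La$ be the hyperplane
corresponding to $mC'$. For small $\delta$ the set $Z\cap\fie\inv(\La_\delta)$ lies
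in $\Omega\setminus E$. By Theorem \ref{gm} its fundamental group maps onto
$\pi_1(Z)$, hence onto $\pi_1(T\setminus\De)$.
\end{proof}

Let $\De$ be a reduced curve on a smooth surface and let $y\in\De$. The {\em
standard resolution} of $\De$ at $y$ is the shortest sequence of blow-ups over $y$
after which the strict transform is smooth over $y$ and meets the exceptional locus
only transversally, at smooth points. It is empty if $\De$ is smooth at $y$.

\begin{lem}\label{mult}
Let $\De$ be a reduced curve of degree $a$ on a smooth surface in $\pp^N$. Let
$n_1,\dots,n_k$ be the multiplicities of its strict transforms at the centres of
the standard resolutions at all its singular points. Then
$\sum n_i^2\le 2a(a-1)$.
\end{lem}
\begin{proof}
Consider one singular point, with branches of multiplicities $\nu_1,\dots,\nu_r$.
By the formulae of Milnor and Teissier (\cite{Mil}, \cite{Te}), the intersection
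number of this plane curve germ with a general polar is
$$\kappa=\sum_i n_i(n_i-1)+\sum_j(\nu_j-1),$$
where $i$ runs over the centres lying above the point. We claim that
$\sum_i n_i^2\le2\kappa$. If $n_i\ge2$ then $n_i^2\le 2n_i(n_i-1)$, so it suffices
to show that the $j$-th branch carries at most $2(\nu_j-1)$ centres with $n_i=1$.

Take the first point of this branch at which the strict transform of $\De$ is
smooth. It lies on one exceptional curve or on two transversal ones. Let
$t_1\ge t_2$ be their intersection numbers with the branch, where $t_2=0$ in the
first case and $t_2=1$ in the second. Then $t_1+t_2\le\nu_j$. If $t_1+t_2=1$, no
further blow-up is needed. Otherwise exactly $t_1$ are needed, and
$t_1\le2(t_1+t_2-1)\le 2(\nu_j-1)$. This proves the claim.

A general projection maps $\De$ birationally onto a reduced plane curve of degree
$a$ and preserves each singular germ of $\De$. Intersecting with a general polar we
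get $\sum\kappa\le a(a-1)$.
\end{proof}

\section{The examples}\label{examples}

For a reduced surface $\Pi\subset\pp^3$ and $n\ge2$, we denote by $G(\Pi,n)$ the
quotient of $\pi_1(\pp^3\setminus\Pi)$ by the normal subgroup generated by the
$n$-th powers of the meridians. The construction in the first example is classical
(cf. \cite{Ga}, \cite{BR}).
\smallskip

\noindent{\bf Example 1.} Let $\Pi=\{A=0\}$ be a reduced surface of degree $a$ and
let $d>a$ be a multiple of $n$. Take general forms $B$, $C$ of degrees $d/n$, $d-a$
and set
$$X:=\{AC=B^n\}\subset\pp^3.$$
By Bertini's theorem $X$ is smooth outside $A=B=0$. On this curve it is singular
where $C=0$ and where $\Pi$ is singular. The points of the first kind are
$ad(d-a)/n$ singularities of type $A_{n-1}$.

At a point $p$ of the second kind, the surface $B=0$ crosses a singular curve of
$\Pi$ transversally at a general point. Take coordinates such that $z=B$ and this
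curve is the $z$-axis. The slices $z=\mathrm{const}$ of $\Pi$ have constant Milnor
number $\mu_0$, so $\partial_x(AC)=\partial_y(AC)=0$ is the axis counted $\mu_0$
times. Hence $\mu_p=(n-1)\mu_0$. Since the total Milnor number of a general plane
section of $\Pi$ is at most $(a-1)^2$, we get
\begin{equation}\label{eex}
ad(d-a)\le e(X)\le ad(d-a)+2d(a-1)^2,
\end{equation}
with equality on the left if $\Pi$ is normal.

A small loop in $X$ around a component of $X\cap\Pi$ winds $n$ times around $\Pi$.
So Lemma \ref{onto} gives a surjection
\begin{equation}\label{psi}
\psi\colon\pi_1(\Xr)\to G(\Pi,n).
\end{equation}
We will refer to three special cases:
\begin{itemize}
\item[a)] $\Pi$ is a smooth quadric and $n=2$. Then $G(\Pi,n)=\Z_2$ and
$e(X)=2d(d-2)$.
\item[b)] $\Pi$ consists of three planes through a line and $n=3$. Then $G(\Pi,n)$
is the triangle group of type $(3,3,3)$, which is infinite, and
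$e(X)=3d(d-3)+12\cdot d/3=3d^2-5d$.
\item[c)] $\Pi$ consists of $a$ general planes and $n=2$. Then
$G(\Pi,n)=\Z_2^{a-1}$ and $X$ is nodal, with
$\frac d2\left(a(d-a)+\binom a2\right)<ad^2/2$ nodes.
\end{itemize}
\medskip

\noindent{\bf Example 2.} Let $d$ be a multiple of $6$, take general forms $A$,
$B$, $C$ of degrees $d/6$, $d/3$, $d/2$ and set
$$X:=\{A^6+B^3+C^2=0\}\subset\pp^3.$$
The singular points of $X$ are the $d^3/36$ points $A=B=C=0$, so $e(X)=d^3/3$. The
forms $A$, $B$, $C$ give a dominant map from $X$ to the elliptic curve
$x^6+y^3+z^2=0$ in $\pp(1,2,3)$. Hence the desingularization of $X$ is irregular.

\section{The Lefschetz theorem}\label{lefschetz}

Fix a subset $\Si\subset\Sing X$ and write $X^0:=X\setminus\Si$ and $e:=e(\Si)$.
For a surface $\Pi\subset Y$ not containing $X$ we have the inclusions
$$i\colon X^0\setminus\Pi\to X^0,\qquad j\colon X^0\setminus\Pi\to Y\setminus\Pi,$$
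and $i_*$ is surjective on fundamental groups. Our main result is the following.

\begin{thm}\label{main}
Let $Y\subset\pp^N$ be a smooth threefold and let $X\in|\calO_Y(d)|$ be normal.
Assume that $e<d^3/4$, and let $b$ be the smaller root of $bd(d-b)=e$. Then there
exist a reduced surface $\Pi\subset Y$ not containing $X$ and a surjective
homomorphism $\theta\colon\pi_1(Y\setminus\Pi)\to\pi_1(X^0)$ such that:
\begin{itemize}
\item[i)] $\theta\circ j_*=i_*$, and no meridian of $\Pi$ lies in $\ker\theta$;
\item[ii)] the degree $a$ of $\Pi$ satisfies
$$a<d,\qquad ad-\binom a2\le bd,$$
and if $X$ contains no curve of singular points of $\Pi$ then $a\le b$;
\item[iii)] the components $\Ga_1,\dots,\Ga_s$ of $X\cap\Pi$ all have multiplicity
at least $2$ in the intersection;
\item[iv)] if $\Si=\Sing X$, then $\ker\theta$ is normally generated by meridians
$\gamma_1,\dots,\gamma_s$ of the curves $\Ga_1,\dots,\Ga_s$ in $\Xr$.
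\end{itemize}
\end{thm}

We first construct $\Pi$ and $\theta$. For this it is enough that $X$ be ample and
$4e<X^3$.

Let $\calI\subset\calO_Y$ be the ideal sheaf which equals $(f)+J^2$ at the points
of $\Si$ and is trivial elsewhere. Let $\pi\colon Y'\to Y$ be its normalized
blow-up, write $\calI\calO_{Y'}=\calO_{Y'}(-M)$, and consider the effective Cartier
divisor
$$L:=\pi^*X-M.$$

\begin{lem}\label{big}
The divisor $L$ is the strict transform of $X$, and $L^3=X^3-4e$. If $4e<X^3$, then
$L$ is big, and for all sufficiently divisible $m$ the system $|mL|$ has no fixed
part and defines a generically finite map.
\end{lem}
\begin{proof}
Take local coordinates $z$ centred at $p\in\Si$ and set $I:=(f)+J^2$. For the first
assertion we must show that $v(f)=v(I)$ whenever $v$ is the order of vanishing
along a prime divisor of $Y'$ lying over $p$. For a $3\times3$ matrix $t$ put
$$f_t:=f+\sum t_{kl}\,\partial_kf\,\partial_lf.$$
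If $t$ is general, then $v(f_t)=v(I)$ for each of the finitely many $v$.

We compare $f_t$ with $f$ by Tougeron's substitution \cite{To}. Let $Df$ be the
column of partial derivatives and write
$f(z+w)=f(z)+Df(z)^{\top}w+w^{\top}Q(z,w)w$, with $Q$ holomorphic. By the implicit
function theorem the matrix equation
$$S+S^{\top}Q(z,S\,Df(z))S=t$$
has a holomorphic solution $S(z,t)$ near $(0,0)$, with $S(z,0)=0$. For small $t$
the map $\Phi(z):=z+S(z,t)Df(z)$ is an automorphism of the germ $(Y,p)$, and
$f\circ\Phi=f_t$. Moreover $Df_t$ is obtained from $Df$ by multiplying by a matrix
close to the identity, so $f_t$ has Jacobian ideal $J$. Hence
$\Phi^*I=(f_t)+J^2=I$. Thus $\Phi$ lifts to the normalized blow-up and permutes the
exceptional divisors. Taking $t$ small and general, we get $v(f)=v(I)$ for all $v$.

Now $L\to X$ is birational and $\calI\calO_{X,p}=J^2\calO_{X,p}$ has multiplicity
$4e_p$. Therefore
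$$L^3=(L|_L)^2=X^3+(M|_L)^2=X^3-4e.$$
Since also $L^3=X^3-M^3$, the total multiplicity $M^3$ of $\calI$ is $4e$. So
$\calO_Y/\calI^m$ has length $4em^3/6+O(m^2)$ and
$$h^0(mL)\ge h^0(\calO_Y(mX)\otimes\calI^m)\ge(X^3-4e)\,m^3/6+O(m^2).$$
If $4e<X^3$, then $L$ is big, and $h^0(m_0L)>h^0((m_0-1)L)$ for some $m_0$. Since
$L$ is a prime divisor, $|mL|$ has no fixed part when $m_0$ divides $m$.
\end{proof}

Choose real analytic Hermitian metrics on $Y$ and on $\calO_Y(X)$. Let $F$ be a
section defining $X$, let $\nabla$ be the Chern connection, and set $u:=|F|$ and
$w:=|\nabla F|$ (operator norm). Let $\rho$ be a continuous function on $Y$ which
equals $w^2$ in a neighbourhood of $\Si$ and is positive outside $\Si$. For
$\eps>0$ the set
$$U:=\{u<\eps\rho\}$$
is an open neighbourhood of $X^0$ in $Y\setminus\Si$.

\begin{lem}\label{tube}
For small $\eps$ there is a continuous retraction $r\colon U\to X^0$.
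\end{lem}
\begin{proof}
By a theorem of {\L}ojasiewicz (\cite{Lo}, see also \cite{Ku}), the trajectories of
$-\mathrm{grad}(u^2)$ starting near $X$ converge, and the limit map $r$ is a
continuous retraction of a neighbourhood of $X$ onto $X$. For small $\eps$ this
neighbourhood contains the closure of $U$. We show that $r(U)$ does not meet $\Si$.

Assume that $z\in U$ and $r(z)\in\Si$. If $\eps$ is small, then $z$ is close to
$r(z)$, and so $u(z)<\eps w(z)^2$. Let $K>0$ be a Lipschitz constant for $w$ and
take $\eps<1/(4K)$. Since $\nabla F$ is complex linear, $|\mathrm{grad}\,u|=w$
outside $X$. Parametrize the trajectory of $z$ by arc length $\sigma$. Then
$du/d\sigma=-w$, and $w\ge w(z)/2$ for $\sigma\le w(z)/(2K)$. On an arc of length
$w(z)/(2K)$ the function $u$ would decrease by at least $w(z)^2/(4K)>u(z)$. So the
trajectory is shorter than this, and $w(r(z))\ge w(z)/2>0$. This is impossible,
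because $w$ vanishes on $\Si$.
\end{proof}

\begin{prop}\label{extension}
Let $X\subset Y$ be a normal ample surface with $4e<X^3$. Then there exist a
reduced surface $\Pi$ not containing $X$ and a surjective homomorphism $\theta$
satisfying i) of Theorem \ref{main}.
\end{prop}
\begin{proof}
Fix $U$ as in Lemma \ref{tube} and any $m$ as in Lemma \ref{big}. Take a basis
$s_0=F^m,s_1,\dots,s_k$ of $H^0(mL)\subset H^0(Y,\calO_Y(mX))$, and let $\fie$ be
the corresponding rational map from $Y$ to $\pp^k$. The common zero set $X_1$ of
the $s_l$ is contained in $X$ and has dimension at most $1$. On $Y'$ the sections
$s_l$ belong locally to $\calI^m\calO_{Y'}$, so by compactness there is a constant
$c$ such that
$$\Big(\sum|s_l|^2\Big)^{1/2}\le c\,(u+\rho)^m\quad\text{on }Y.$$
On the open set $\fie\inv(\La_\delta)\subset Y\setminus X_1$ we therefore have
$u<(c\delta)^{1/m}(u+\rho)$. Hence $\fie\inv(\La_\delta)\subset U$ for small
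$\delta$.

Let $Z\subset Y\setminus X$ be a dense Zariski open set on which $\fie$ has finite
fibres, and set $W:=Z\cap\fie\inv(\La_\delta)$. By Theorem \ref{gm}, for small
$\delta$ the set $W$ is connected and $\pi_1(W)\cong\pi_1(Z)$. Let $\calU\to X^0$
be the universal cover, regarded as a principal bundle under the discrete group
$G:=\pi_1(X^0)$. Then $(r^*\calU)|_W$ extends to a principal $G$-bundle $\calT$ on
$Z$. By construction:
\begin{equation}\label{star}
\text{\em loops in $W$ that are contractible in $U$ have trivial monodromy in $\calT$.}
\end{equation}
Define $\Pi$ as the union of those prime divisors in $Y\setminus Z$ whose meridians
have nontrivial monodromy. Then $\calT$ extends to $Y\setminus\Pi$, and we let
$\theta\colon\pi_1(Y\setminus\Pi)\to G$ be its monodromy.

A general point of $X$ lies in $\fie\inv(\La_\delta)$. A small meridian of $X$ at
such a point lies in $W$ and bounds a disc in $U$, so $X\not\subset\Pi$ by
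(\ref{star}).

An isomorphism between two covering spaces of a normal analytic space, defined
outside a nowhere dense analytic subset, extends everywhere. So the isomorphism
$\calT\cong r^*\calU$ extends from $W$ to $\fie\inv(\La_\delta)\setminus\Pi$. This
set contains $X\setminus(X_1\cup\Pi)$, where $r$ is the identity. Thus
$\calT\cong\calU$ on $X\setminus(X_1\cup\Pi)$, and hence on $X^0\setminus\Pi$. With
compatible base points this says that $\theta\circ j_*=i_*$. In particular $\theta$
is onto.
\end{proof}

We turn to the degree of $\Pi$, under the assumptions of Theorem \ref{main}. Set
$h:=H^3$, so that $4e<d^3\le d^3h=X^3$. For $m$ as in Lemma \ref{big}, take a
resolution $\nu\colon V\to Y'$ such that
$$\nu^*|mL|=|mP|+mN,$$
where $|mP|$ is base point free and $mN$ is the fixed part. We omit pull-backs from
the notation and define
$$g_m:=P\cdot N\cdot H.$$
The next two lemmas bound $g_m$ from above in terms of $e$ and from below in terms
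of $\Pi$.

\begin{lem}\label{upper}
As $m$ runs through the factorials, $\limsup g_m\le bd$.
\end{lem}
\begin{proof}
The number $P^3$ does not decrease when $m$ is replaced by a multiple. So Fujita's
theorem (\cite{La}, Theorem 11.4.11) gives $P^3\to\vol(L)>0$. The orthogonality
estimate (\cite{BDPP}, Theorem 4.1, or \cite{La}, Theorem 11.4.21) states that
$$(P^2N)^2\le c\,(\vol(L)-P^3),$$
with $c$ depending only on $Y'$ and $L$. It is usually stated for $P$ ample, and
follows for $P$ nef and big by a small perturbation. Hence $P^2N\to0$.

Consider the form $\langle\alpha,\beta\rangle:=P\cdot\alpha\cdot\beta$ on the real
divisor classes of $V$. It is the intersection form on a general member of $|mP|$,
divided by $m$, so it has exactly one positive eigenvalue by the Hodge index
theorem. Since $|mL|$ has no fixed part, $\nu_*N=0$. So
$\langle\alpha,\beta\rangle=L\cdot\alpha\cdot\beta$ for classes coming from $Y'$.
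As $M$ lies over a finite set, we obtain
\begin{equation}\label{numbers}
\langle H,H\rangle=dh,\qquad\langle H,L\rangle=d^2h,\qquad\langle L,L\rangle=d^3h-4e.
\end{equation}
The class $D:=P-N=L-2N$ satisfies
$$\langle D,D\rangle=d^3h-4e-4P^2N,\qquad\langle D,P\rangle=P^3-P^2N,$$
and both numbers are positive for large $m$. Then $D$, $P$ and $H$ lie in the same
component of the positive cone. The reverse Cauchy--Schwarz inequality gives
$$d^2h-2g_m=\langle D,H\rangle\ge\sqrt{dh\,(d^3h-4e-4P^2N)}.$$
Passing to the limit,
$$\limsup g_m\le\frac{2de}{d^2+\sqrt{d^4-4de/h}}\le\frac{2de}{d^2+\sqrt{d^4-4de}}=bd.$$
\end{proof}

\begin{lem}\label{lower}
Let $\Pi$ be the surface constructed from $|mL|$ in Proposition \ref{extension},
and let $a$ be its degree. Then
$$g_m\ge\la\,ad-\la^2\binom a2\qquad\text{for }0\le\la\le1.$$
If $X$ contains no curve of singular points of $\Pi$, then $g_m\ge ad$.
\end{lem}
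\begin{proof}
We keep the notation of the proof of Proposition \ref{extension}. Let $T$ be a
general hyperplane section of $Y$. Then $T$ meets $Z$, the curve
$C:=X\cap T\subset\Xr$ is smooth, and $\De:=\Pi\cap T$ is reduced. The sections
$s_l$ cut on $T$ a linear system without fixed part which contains $mC$. For a
point $x$ of $T$, possibly infinitely near, let $m\beta_x$ be the multiplicity at
$x$ of the strict transform of a general member. Computing on the inverse image of
$T$ in $V$ we find $P^2H=C^2-\sum\beta_x^2$. Since $C^2=d^2h$, (\ref{numbers})
gives
\begin{equation}\label{beta}
g_m=\sum_x\beta_x^2.
\end{equation}

Let $\tau\colon T'\to T$ be a sequence of blow-ups with centres $x_i$ lying over
$C$. Denote by $C'$, $\De'$ the strict transforms and by $E_i$ the total transforms
of the exceptional curves. Write $\beta_i:=\beta_{x_i}$ and
$$R:=\tau^*C-\sum\beta_iE_i.$$
Then $mR$ is the divisor of $s_0$ in the moving part of the pulled back system. So
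$R$ is the sum of $C'$ and of an effective exceptional $\Q$-divisor. The map
$\fie\circ\tau$ is defined outside a finite set and sends the support of $R$ into
$\La$.
\smallskip

{\em Claim. Suppose that an exceptional curve $E$ meets $\De'$ transversally at a
smooth point of $\De'$ which lies on no other exceptional curve. Then $E$ is not a
component of $R$.}
\smallskip

Take coordinates $(\xi,\eta)$ at that point with $\De'=\{\xi=0\}$ and
$E=\{\eta=0\}$. Choose a small $\sigma>0$ such that the circle $|\xi|=\sigma$ of
$E$ avoids the indeterminacy points of $\fie\circ\tau$ and the components of
$\tau\inv(T\setminus Z)$ other than $E$. For small $\eta_0\ne0$, the map $\tau$
embeds the disc $\{|\xi|\le\sigma,\ \eta=\eta_0\}$ in $U$, since $U$ is a
neighbourhood of $C$. The image meets $\Pi$ once, transversally, so its boundary
$\gamma$ is a meridian of $\Pi$. Moreover $\gamma$ lies in $Z$. If $E$ were a
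component of $R$, then $\fie(\gamma)$ would lie in $\La_\delta$ for small $\eta_0$,
and so $\gamma$ would lie in $W$. By (\ref{star}) its monodromy would be trivial,
contrary to the definition of $\Pi$. This proves the Claim.
\smallskip

Now let $\tau$ be the standard resolution of $\De$ at the points of $C\cap\De$, and
let $n_i$ be the multiplicity of the strict transform of $\De$ at $x_i$. By the
Claim, no exceptional component of $R$ meets $\De'$. Hence
$$\ell:=C'\De'=R\De'=ad-\sum\beta_in_i.$$

The curves $C'$ and $\De'$ are smooth at their common points, so they are separated
by exactly $\ell$ further blow-ups. At each of these steps $\De'$ is transversal to
the exceptional curve through the centre $x$, if there is one. So the Claim applies
both to that curve and to the new one. It shows first that $R=C'$ near $x$, so that
the new curve has coefficient $1-\beta_x$ in the new divisor $R$. It then shows
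that this coefficient is zero. Thus $\beta_x=1$ at each of the $\ell$ further
centres.

From (\ref{beta}) and $(\beta_i-\la n_i/2)^2\ge0$ we now get
$$g_m\ge\ell+\sum\beta_i^2\ge\la\ell+\la\sum\beta_in_i-\frac{\la^2}4\sum n_i^2
=\la\,ad-\frac{\la^2}4\sum n_i^2 .$$
Lemma \ref{mult} gives the first assertion. If $X$ contains no singular curve of
$\Pi$, then $\De$ is smooth along $C$, there are no centres $x_i$, and $\la=1$
gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $bd<d^2/2$, Lemma \ref{upper} allows us to choose $m$ with
$$g_m<d^2/2\qquad\text{and}\qquad g_m<\lfloor bd\rfloor+1.$$
Let $\Pi$ and $\theta$ be given by Proposition \ref{extension} for this $m$. Then
i) holds.

If $a>d$, Lemma \ref{lower} with $\la=d/(a-1)$ gives
$g_m\ge\frac{ad^2}{2(a-1)}>d^2/2$. If $a=d$, it gives $g_m\ge d(d+1)/2$ with
$\la=1$. So $a<d$. Taking $\la=1$ again, the integer $ad-\binom a2$ is at most
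$g_m$, hence at most $bd$. If $X$ contains no singular curve of $\Pi$, the same
argument applies to the integer $ad$. This proves ii).

Each $\gamma_k$ is contractible in $X^0$, so it lies in $\ker\theta$. If $\Ga_k$
had multiplicity $1$, then $\gamma_k$ would be a meridian of $\Pi$, contradicting
i). This proves iii).

Finally, if $X^0=\Xr$, then $\ker i_*$ is normally generated by the $\gamma_k$.
Since $a<d$, the map $j_*$ is onto by Lemma \ref{onto}. Hence
$\ker\theta=j_*(\ker i_*)$, which proves iv).
\end{proof}

\begin{rem}\label{simple}
By ii) we have $ad/2\le bd$, and $b\le 2e/d^2$ because $d-b>d/2$. So
$$a\le 2b\le 4e/d^2 .$$
If $e=o(d^3)$, then ii) gives $a\le(1+o(1))\,e/d^2$. If $e<d(d-1)$, then $e<d^3/4$
and $b<1$, so $\Pi$ is empty. In particular, for every smooth threefold $Y$ and
every normal $X\in|\calO_Y(d)|$ with $e(X)<d(d-1)$, we have
$\pi_1(\Xr)\cong\pi_1(Y)$.
\end{rem}

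\section{Irregularity, generators and codes}\label{applications}

The first application needs only the existence of $\Pi$, and holds for every ample
surface.

\begin{thm}\label{regular}
Let $X$ be a normal ample surface in a smooth projective threefold $Y$, let $\Si$
be the set of its non-rational singularities and let $S$ be a desingularization of
$X$. If $e(\Si)<X^3/4$, then $q(S)=q(Y)$.

In particular, if a normal surface of degree $d$ in $\pp^3$ has irregular
desingularization, then its non-rational singularities have total Milnor number at
least $d^3/8$.
\end{thm}
\begin{proof}
We use rational coefficients. Let $\Pi$ be given by Proposition \ref{extension} and
set $O:=\Xr\setminus\Pi$. The link of a rational singularity has $H^1=0$, so
$H^1(X^0)\to H^1(\Xr)$ is onto. Since $i_*=\theta\circ j_*$, it follows that the
image of $H^1(S)$ in $H^1(O)$ is contained in that of $H^1(Y\setminus\Pi)$.

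By \cite{De}, Corollaire 3.2.17, the weight $1$ parts of $H^1(O)$ and of
$H^1(Y\setminus\Pi)$ are $H^1(S)$ and $H^1(Y)$. Morphisms of mixed Hodge structures
are strict for the weight filtration, so $H^1(Y)\to H^1(S)$ is onto. It is also
injective: a general hyperplane section $C$ of $X$ lifts to $S$, and
$H^1(Y)\to H^1(C)$ is injective by the theorem of Lefschetz.
\end{proof}

\begin{rem}
The proof shows that no pair $(\Pi,\theta)$ with $\theta\circ j_*=i_*$ exists for
the surfaces of Example 2. Therefore in Theorem \ref{main}, Proposition
\ref{extension} and Theorem \ref{regular} the constant $1/4$ cannot be replaced by
a number greater than $1/3$.
\end{rem}

From now on $Y=\pp^3$. If $\Pi$ has degree $a\ge1$, then restriction to a general
line shows that $\pi_1(\pp^3\setminus\Pi)$ is generated by $a-1$ elements. So
Theorem \ref{main} and Remark \ref{simple} give:

\begin{cor}\label{generators}
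Let $X\subset\pp^3$ be a normal surface of degree $d$ and let $\Si\subset\Sing X$
satisfy $e(\Si)<d^3/4$. Then $\pi_1(X\setminus\Si)$ is generated by at most
$4e(\Si)/d^2$ elements.
\end{cor}

For nodal surfaces this bounds the code of even sets of nodes, for which we use the
terminology of \cite{MP}, \S2.

\begin{cor}\label{codes}
Let $X\subset\pp^3$ be a nodal surface of degree $d$. Suppose that its code has a
subcode of dimension $r\ge1$ in which $k<d^3/8$ nodes appear. Then $r+1\le 8k/d^2$
and
$$k\ge\frac{g(d^2-g)}{2d},\qquad\text{where } g:=(r+1)d-\binom{r+1}2.$$
\end{cor}
\begin{proof}
Let $\Si$ be the set of these $k$ nodes, so that $e(\Si)=2k$. By \cite{MP}, Theorem
2.1, the group $\pi_1(X\setminus\Si)$ maps onto $\Z_2^r$. Hence $r+1\le a<d$, and
the first inequality follows from Remark \ref{simple}. By Theorem \ref{main} we
have $g\le ad-\binom a2\le bd<d^2/2$. So $g(d^2-g)\le bd(d^2-bd)=2kd$.
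\end{proof}

Together with Example 1 c), this shows that for $d$ even and $r=o(d)$ the least
number of nodes that supports a code of dimension $r$ is asymptotic to
$(r+1)d^2/2$.

Next we consider the smallest values of $a$.

\begin{thm}\label{small}
Let $X\subset\pp^3$ be a normal surface of degree $d\ge3$, with arbitrary
singularities.
\begin{itemize}
\item[i)] If $e(X)\le3(d-2)^2$, then $\pi_1(\Xr)$ is finite cyclic.
\item[ii)] If $e(X)<2d(d-2)$, then $\Xr$ is simply connected.
\end{itemize}
\end{thm}
\begin{proof}
Set $e:=e(X)$. We have
$$d^3-12(d-2)^2=(d-4)^3+16>0,\qquad d^3-8d(d-2)=d(d-4)^2\ge0,$$
so $e<d^3/4$ in both cases. We apply Theorem \ref{main} with $\Si=\Sing X$. If
$a\ge3$, then $3d-3\le bd<d^2/2$. Hence $d\ge5$ and
$$e\ge\frac{(3d-3)(d^2-3d+3)}d=3(d-2)^2+6-\frac9d.$$
For $d\ge 5$ this exceeds both $3(d-2)^2$ and $2d(d-2)$. So $a\le2$ and
$\pi_1(\Xr)$ is cyclic. The exceptional curves of a desingularization $S$ have
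independent classes, so $b_1(\Xr)=b_1(S)$, which is zero by Theorem \ref{regular}.
Thus in both cases $\pi_1(\Xr)$ is cyclic of finite order $n$. This proves i).

For ii), assume that $n\ge2$, so that $a=2$. If $X$ contains no singular curve of
$\Pi$, then $b\ge2$ and $e\ge2d(d-2)$, a contradiction. So we may assume that
$\Pi=\{xy=0\}$ and that $X$ contains the line $x=y=0$.

The homomorphism $\theta$ is the winding number of $x/y$ modulo $n$, and it kills
the loops $\gamma_k$. Hence the divisor of $x/y$ on $X$ is divisible by $n$. Since
$X$ is smooth at a general point of the line, one of $x$, $y$ vanishes on $X$ to
order $1$ along it. So both orders are congruent to $1$ modulo $n$, and all other
components of the two plane sections have multiplicity divisible by $n$. Therefore
$X$ has an equation
$$yB_1^n+xB_2^n+xyC=0,\qquad\deg B_1=\deg B_2=(d-1)/n,\quad \deg C=d-2.$$

For general $B_1$, $B_2$, $C$, write this equation as $xD+yB_1^n=0$, with
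$D:=B_2^n+yC$. By Bertini's theorem the surfaces $x=0$, $B_1=0$, $D=0$ meet
transversally in $(d-1)^2/n$ points, at which $y\ne0$. These are singularities of
type $A_{n-1}$, and there are as many on the plane $y=0$. By Lemma \ref{semi} we
get $e\ge2(d-1)^2>2d(d-2)$, again a contradiction.
\end{proof}

By Example 1 a), the bound in ii) is sharp for every even $d\ge4$. By Example 1 b),
the group can be infinite when $e(X)=3d^2-5d$, so the bound in i) is asymptotically
sharp.

We end with a converse to Theorem \ref{main}.

\begin{thm}\label{realize}
Let $\Pi\subset\pp^3$ be a reduced surface of degree $a$ and let $n\ge2$. For every
sufficiently large multiple $d$ of $n$ there is a normal surface $X\subset\pp^3$ of
degree $d$ with $e(X)\le ad^2+O(d)$ and $\pi_1(\Xr)\cong G(\Pi,n)$.
\end{thm}
\begin{proof}
Deleting a component of $\Pi$ whose meridian is trivial in $G(\Pi,n)$ does not
change this group. So we may assume that there is no such component, and that
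$\Pi\ne\emptyset$, since otherwise a smooth $X$ will do. Let $X$ be as in Example
1. By (\ref{eex}), for large $d$ Theorem \ref{main} applies with $\Si=\Sing X$ and
$b<a+\frac12$. It gives a surface $\Pi'$ of degree $a'\le 2b$ and a homomorphism
$\theta$. Since $a'\le b+\binom{a'}2/d$, we have $a'\le a$ for large $d$.

There are two homomorphisms from $\pi_1(\pp^3\setminus(\Pi\cup\Pi'))$ to
$G(\Pi,n)$: the natural one, and the one induced by $\psi\circ\theta$, with $\psi$
as in (\ref{psi}). They agree on loops contained in $\Xr$. For $d>2a$ they are
therefore equal, by Lemma \ref{onto}. The first is nontrivial on every meridian of
$\Pi$, while the second kills the meridian of any component not contained in
$\Pi'$. So $\Pi\subset\Pi'$, and hence $\Pi=\Pi'$. The loops $\gamma_k$ are the
$n$-th powers of the meridians of the components of $\Pi$, and iv) of Theorem
\ref{main} completes the proof.
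\end{proof}

\begin{rem}
If $\Pi$ is smooth and $\gcd(a,n)>1$, then in the proof above $e(X)=ad(d-a)$ and
$\Pi'=\Pi$. So equality holds in the bound $a\le b$ of Theorem \ref{main}. We do
not know whether $a\le b$ still holds when $X$ contains singular curves of $\Pi$.
\end{rem}

\begin{rem}
By Theorem \ref{gm}, the smooth locus of a normal hypersurface in $\pp^N$ has the
same fundamental group as that of its section $X$ by a general $\pp^3$. So
Corollary \ref{generators} (with $\Si=\Sing X$) and Theorem \ref{small} apply to
normal hypersurfaces of any dimension $\ge2$. Only the components of the singular
locus of codimension $2$ in the hypersurface contribute to $e(X)$.
\end{rem}

\begin{thebibliography}{BDPP}

\bibitem[BR]{BR} W. Barth, S. Rams, {\em Cusps and codes}, Math. Nachr. {\bf 280}
(2007), 50--59.

\bibitem[Be]{Be} A. Beauville, {\em Sur le nombre maximum de points doubles d'une
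surface dans $\pp^3$ $(\mu(5)=31)$}, Journ\'ees de G\'eom\'etrie Alg\'ebrique
d'Angers 1979, Sijthoff \& Noordhoff (1980), 207--215.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, {\em
The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. {\bf 22} (2013), 201--248.

\bibitem[Ca1]{Ca} F. Catanese, {\em Babbage's conjecture, contact of surfaces,
symmetric determinantal varieties and applications}, Invent. Math. {\bf 63} (1981),
433--465.

\bibitem[Ca2]{Ca2} F. Catanese et al., {\em Varieties of nodal surfaces, coding
theory and discriminants of cubic hypersurfaces}, arXiv:2206.05492.

\bibitem[De1]{De} P. Deligne, {\em Th\'eorie de Hodge II}, Publ. Math. IH\'ES {\bf
40} (1971), 5--57.

\bibitem[De2]{De2} P. Deligne, {\em Le groupe fondamental du compl\'ement d'une
courbe plane n'ayant que des points doubles ordinaires est ab\'elien}, S\'eminaire
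Bourbaki 1979/80, exp. 543.

\bibitem[Di]{Di} A. Dimca, {\em On the topology of some quasi-projective surfaces},
arXiv:1504.07125.

\bibitem[DMP]{DMP} I. Dolgachev, M. Mendes Lopes, R. Pardini, {\em Rational
surfaces with many nodes}, Compositio Math. {\bf 132} (2002), 349--363.

\bibitem[En]{En} S. Endra\ss, {\em Minimal even sets of nodes}, J. Reine Angew.
Math. {\bf 503} (1998), 87--108.

\bibitem[Ga]{Ga} D. Gallarati, {\em Ricerche sul contatto di superficie algebriche
lungo curve}, Acad. Roy. Belg. Cl. Sci. M\'em. {\bf 32} (1960).

\bibitem[GM]{GM} M. Goresky, R. MacPherson, {\em Stratified Morse theory}, Springer
(1988).

\bibitem[KZ]{KZ} J. Keum, D.-Q. Zhang, {\em Fundamental groups of open K3 surfaces,
Enriques surfaces and Fano 3-folds}, J. Pure Appl. Algebra {\bf 170} (2002),
67--91.

\bibitem[Ku]{Ku} K. Kurdyka, {\em On gradients of functions definable in o-minimal
structures}, Ann. Inst. Fourier {\bf 48} (1998), 769--783.

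\bibitem[La]{La} R. Lazarsfeld, {\em Positivity in algebraic geometry II}, Springer
(2004).

\bibitem[Li]{Li} A. Libgober, {\em Homotopy groups of the complements to singular
hypersurfaces, II}, Ann. of Math. {\bf 139} (1994), 117--144.

\bibitem[Lo]{Lo} S. {\L}ojasiewicz, {\em Sur les trajectoires du gradient d'une
fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna (1984),
115--117.

\bibitem[MP]{MP} M. Mendes Lopes, R. Pardini, {\em Enriques surfaces with eight
nodes}, Math. Z. {\bf 241} (2002), 673--683.

\bibitem[Mil]{Mil} J. Milnor, {\em Singular points of complex hypersurfaces}, Ann.
of Math. Studies {\bf 61}, Princeton (1968).

\bibitem[Miy]{Miy} Y. Miyaoka, {\em The maximal number of quotient singularities on
surfaces with given numerical invariants}, Math. Ann. {\bf 268} (1984), 159--171.

\bibitem[Ni]{Ni} V. V. Nikulin, {\em On Kummer surfaces}, Math. USSR Izv. {\bf 9}
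(1975), 261--275.

\bibitem[No]{No} M. V. Nori, {\em Zariski's conjecture and related problems}, Ann.
Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 305--344.

\bibitem[Te]{Te} B. Teissier, {\em Cycles \'evanescents, sections planes et
conditions de Whitney}, Ast\'erisque {\bf 7--8} (1973), 285--362.

\bibitem[To]{To} J.-C. Tougeron, {\em Id\'eaux de fonctions diff\'erentiables I},
Ann. Inst. Fourier {\bf 18} (1968), 177--240.

\end{thebibliography}

\end{document}
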